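\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\nar}{\mathrm{nar}}
\newcommand{\br}{\mathrm{br}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title[Mizohata--Takeuchi up to the third moment]{The Mizohata--Takeuchi inequality holds up to the third moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

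\subjclass[2020]{42B10, 47B10}
\keywords{Fourier extension operator, X-ray transform, orthonormal systems, Schatten classes}

\begin{abstract}
Let $E_\Sigma$ be the Fourier extension operator of a compact hypersurface $\Sigma\subset\R^n$ with nonzero Gaussian curvature, and let $w\ge0$ be supported in a ball of radius $R$. The Mizohata--Takeuchi conjecture predicted that $\|Xw\|_{L^\infty}$, where $X$ is the X-ray transform, controls the largest eigenvalue of $E_\Sigma^*wE_\Sigma$. This is now known to fail by a power of $R$. We prove that in every dimension the prediction is correct for moments of the eigenvalues up to order three:
\[
\tr (E_\Sigma^*wE_\Sigma)^p\le C_\eps R^\eps\|Xw\|_{L^\infty}^{p-1}\|w\|_{L^1},\qquad 1\le p\le3.
\]
The range of $p$ is optimal for $C^2$ curves in the plane. We prove a stronger estimate with wave packet tubes in place of lines, whose range is optimal in every dimension. Consequences include weighted extension estimates for orthonormal systems and a covering of their level sets by strips. The proof does not use decoupling.
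\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $n\ge2$ and $\Sigma\subset\R^n$ is a compact hypersurface, possibly with boundary, whose Gaussian curvature vanishes nowhere. We assume that $\Sigma$ is of class $C^2$ if $n=2$ and of class $C^{n+2}$ if $n\ge3$. It need not be convex. With $\mu$ denoting surface measure, the Fourier extension operator is
\[
E_\Sigma f(x):=\int_\Sigma f(\xi)e^{2\pi i\xi\cdot x}\,d\mu(\xi),\qquad x\in\R^n.
\]

Since $E_\Sigma f$ is a superposition of wave packets, one expects its large values to be organized along lines. The tomographic identities of Bennett and Nakamura \cite{BN21} and of Bennett, Nakamura and Shiraki \cite{BNS24} support this picture, and Bulj and Shiraki \cite{BS25} measured how strongly $E_\Sigma f$ can concentrate on one strip in $\R^2$. For general weights the expectation takes the form
\begin{equation}\label{e:MT}
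\int|E_\Sigma f|^2w\le CR^\alpha\|Xw\|_{L^\infty}\|f\|_{L^2(\Sigma)}^2,
\end{equation}
where $w\ge0$ is supported in the ball $B_R$, $R\ge2$, and $\|Xw\|_{L^\infty}$ is the supremum of the integrals of $w$ over lines. The \textit{Mizohata--Takeuchi conjecture} \cite{BRV97} is the case $\alpha=0$, and its local version allows any $\alpha>0$.

Both versions are false. Cairo \cite{Cai25} ruled out $\alpha=0$. Cairo and Zhang \cite{CZ25} constructed strictly convex $C^2$ hypersurfaces that require $\alpha\ge\frac{n-1}{n+1}$. Cairo, Gottlieb Fenves, Kova\v{c}, Oliveira, Zakharov and Zhang \cite{CFKOZZ26} showed that a power of $R$ is lost even for the sphere and the paraboloid. In the positive direction, Carbery, Iliopoulou and Wang \cite{CIW24} used refined decoupling to prove \eqref{e:MT} for $\alpha>\frac{n-1}{n+1}$ when $\Sigma$ is strictly convex.

To see what remains of the conjecture, one can ask \emph{how many} orthogonal functions violate it for a given weight. The left-hand side of \eqref{e:MT} is the quadratic form of the positive operator $T_w:=E_\Sigma^*wE_\Sigma$ on $L^2(\Sigma)$. Let $\lambda_1\ge\lambda_2\ge\dots$ be its eigenvalues. Then \eqref{e:MT} is a bound for $\lambda_1$, while for $p\ge1$
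\[
\tr T_w^p=\sum_k\lambda_k^p=\sup_{(f_k)}\sum_k\Big(\int|E_\Sigma f_k|^2w\Big)^p,
\]
the supremum being over orthonormal systems in $L^2(\Sigma)$. As $\tr T_w=\mu(\Sigma)\|w\|_{L^1}$, the local conjecture would have implied the following estimate for every $p$.

\begin{problem}\label{prob:moments}
For which $p\ge1$ does the estimate
\begin{equation}\label{e:moments}
\tr T_w^p\le C_\eps R^\eps\|Xw\|_{L^\infty}^{p-1}\|w\|_{L^1}
\end{equation}
hold for all $\eps>0$, $R\ge2$ and $w\ge0$ supported in $B_R$?
\end{problem}

Mizohata--Takeuchi inequalities for orthonormal systems were introduced by Bennett, Bez, Guti\'errez, Nakamura and Oliveira \cite{BBGNO25}, and theirs is the work closest to ours. They tentatively suggested the inequalities
\begin{equation}\label{e:BBGNO}
\tr T_w^p\le C\|Xw\|_{L^p}^p,
\end{equation}
proved them for $p=1$ and $p=2$, and left $p>2$ open. Since $\|Xw\|_{L^1}$ is a multiple of $\|w\|_{L^1}$, the estimate \eqref{e:moments} is the local, restricted form of \eqref{e:BBGNO}. The case $p=2$ is a Hilbert--Schmidt computation, and interpolating it with \cite{CIW24} loses a power of $R$ for every $p>2$. The inequality in our second problem also appears in \cite{BBGNO25}.

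\begin{problem}\label{prob:alpha}
Given $1\le p\le\infty$, find the infimum $\alpha_\Sigma(p)$ of those $\alpha$ for which
\[
\Big\|\Big(\int|E_\Sigma f_k|^2w\Big)_k\Big\|_{\ell^p}\le CR^\alpha\|Xw\|_{L^\infty}
\]
holds for all orthonormal systems $(f_k)$, all $R\ge2$ and all $w\ge0$ supported in $B_R$.
\end{problem}

Our first main result shows that the conjecture gives the right prediction up to the third moment, and in general no further.

\begin{theorem}\label{t:lines}
\leavevmode
\begin{enumerate}[(a)]
\item The estimate \eqref{e:moments} holds for $1\le p\le3$. In this range $\alpha_\Sigma(p)=\frac{n-1}{p}$.
\item If $n=2$, then $\alpha_\Sigma(p)\le\max\{\frac1p,\frac13\}$ for $1\le p\le\infty$. There is a $C^2$ curve with nonzero curvature for which equality holds for all $p$, and for which \eqref{e:moments} fails whenever $p>3$.
\end{enumerate}
\end{theorem}

The proof needs much less than a bound on every line. From now on, a \textit{weight} is a finite nonnegative Borel measure. For $r\ge1$, an \textit{$r$-tube} is the open $r^{1/2}$-neighborhood of a segment of length $r$. Fix an open set $\Theta\subset\mathbb S^{n-1}$ containing all unit normals of $\Sigma$, and put
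\[
\cM w(x):=\sup\big\{r^{-\frac{n-1}2}w(\cT):\ r\ge1,\ \cT\ni x\text{ an $r$-tube with direction in }\Theta\big\}.
\]
When $w$ is a function, Fubini's theorem gives $\cM w\le C\|Xw\|_{L^\infty}$. The second main result is the following.

\begin{theorem}\label{t:tubes}
\leavevmode
\begin{enumerate}[(a)]
\item Let $1\le p\le3$ and $\eps>0$. For all $R\ge2$ and all weights $w$ supported in $B_R$,
\begin{equation}\label{e:tubes}
\tr T_w^p\le C_{\Sigma,\Theta,\eps}R^\eps\int(\cM w)^{p-1}\,dw.
\end{equation}
\item In every dimension $n\ge2$, the statement in (a) is false for each $p>3$ when $\Sigma=\{(\xi,|\xi|^2):\xi\in[-1,1]^{n-1}\}$ and $\Theta=\{\omega:|\omega_n|>1/(4\sqrt n)\}$.
\end{enumerate}
\end{theorem}

We record three consequences. The last one describes the geometry of level sets, which is the question that motivates \cite{BS25}.

\begin{corollary}\label{c:main}
Let $\eps>0$, $R\ge2$, let $w$ be supported in $B_R$, and let $(f_k)$ be orthonormal in $L^2(\Sigma)$.
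\begin{enumerate}[(a)]
\item (Eigenvalues) For every $k\ge1$,
\[
\lambda_k\le C_\eps R^\eps\Big(\frac{R^{n-1}}k\Big)^{1/3}\|\cM w\|_{L^\infty}.
\]
In particular, for every $B\ge1$ the inequality $\int|E_\Sigma f|^2w\le B\|Xw\|_{L^\infty}\|f\|_{L^2(\Sigma)}^2$ holds on a subspace of codimension at most $C_\eps R^{n-1+\eps}B^{-3}$.
\item (Weighted extension estimate) If $\frac32\le q<\infty$ and $\nu_k\ge0$, then
\[
\int\Big(\sum_k\nu_k|E_\Sigma f_k|^2\Big)^qdw\le C_{q,\eps}R^\eps\|\cM w\|_{L^\infty}\sum_k\nu_k^q.
\]
\item (Level sets) For $\beta>0$, the set $\{x\in B_R:\sum_{k=1}^m|E_\Sigma f_k(x)|^2>\beta\}$ is covered by the $\frac12$-neighborhoods of at most $C_\eps R^\eps m\beta^{-3/2}$ lines.
\end{enumerate}
\end{corollary}

The case $p=2$ of \eqref{e:moments} gives only $B^{-2}$ in (a) and $\beta^{-2}$ in (c). For $n=2$ and $k=1$, part (a) is the planar bound $R^{1/3+\eps}$ of \cite{CIW24}, now obtained without decoupling. We do not prove the unrestricted inequality \eqref{e:BBGNO}. Nor do we decide whether \eqref{e:moments}, as opposed to \eqref{e:tubes}, extends beyond $p=3$ for smooth $\Sigma$.

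Here is the idea of the proof. Normalize $\cM w\le1$ and pass from $T_w$ to the Gram operator $E_\Sigma E_\Sigma^*$ on $L^2(w)$. We restrict it to larger and larger cubes, and split off a spectral subspace as soon as a large eigenvalue appears. An eigenvalue that first appears on a cube $Q$ of side $\rho$ is created by pairs of points at distance about $\rho$. By the decay of $\widehat{\mu}$, the corresponding piece $S_Q$ of $T_w$ has squared Hilbert--Schmidt norm at most about $\delta\,w(Q)$, where $\delta=w(Q)/\rho^{n-1}$. If $\rho\ge R^{1/2}$, a wave packet meets at most about $1/\delta$ such cubes. For the part of $S=\sum_QS_Q$ that couples transversal packets, the factors $1/\delta$ and $\delta$ then cancel in the inequality $\|S\|_3^3\le\|S\|_\infty\|S\|_2^2$. This is the source of the exponent $3$. If $\rho<R^{1/2}$, the same Hilbert--Schmidt bound shows that, seen from far away, $S_Q$ acts like a point mass of size $w(Q)$ on average over directions. Parabolic rescaling then returns us to the same problem at a smaller scale.

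Several ingredients are borrowed. The stopping time is Cuculescu's construction for noncommutative martingales \cite{Cuc71}, and its role resembles that of pruning in the high--low method of Guth, Maldague and Wang \cite{GMW24}. At large scales we use the broad--narrow splitting of Bourgain and Guth \cite{BG11} and C\'ordoba's $L^2$ argument \cite{Cor77}. At small scales we use a form of Wolff's two-ends reduction \cite{Wol95}. Complex interpolation in Schatten classes was brought into restriction theory by Frank and Sabin \cite{FS17}.

\subsection*{Structure of the paper}
Section~\ref{s:prelim} collects the tools and defines the quantity on which we induct. Section~\ref{s:stopping} contains the stopping time and the estimates at large and small scales. Theorem~\ref{t:tubes} is proved in Section~\ref{s:tubes}. Theorem~\ref{t:lines} and Corollary~\ref{c:main} are deduced from it in Section~\ref{s:lines}.

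\subsection*{Notation}
We put $d=n-1$. In graph coordinates, points of $\R^n$ are written $z=(x,t)\in\R^d\times\R$, and $z_Q=(x_Q,t_Q)$ is the center of a cube $Q$. Cubes are half-open and parallel to the axes. The total mass of a weight is $|w|$. A bounded function is identified with the operator of multiplication by it. For an operator, $\|\cdot\|_p$ is the norm of the Schatten class $\Sch^p$, so that $\|\cdot\|_\infty$ is the operator norm. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the scale and the weight.

\section{Preliminaries}\label{s:prelim}

\subsection{Schatten classes}
We refer to \cite{Sim05} for H\"older's inequality, complex interpolation and the following facts. We have $\|A^*A\|_3=\|AA^*\|_3=\|A\|_6^2$, and $0\le S\le T$ implies $\|S\|_p\le\|T\|_p$. If $(P_i)$ are mutually orthogonal projections, then $S\mapsto\sum_iP_iSP_i$ is a contraction on every $\Sch^p$. If there are $m$ of them, their sum is the identity, and $S\ge0$, then the Cauchy--Schwarz inequality gives
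\begin{equation}\label{e:pinch}
S\le m\sum_iP_iSP_i.
\end{equation}
If they are indexed by $\Z^d$, then for $S\ge0$, $l\in\Z^d$ and $1\le p\le\infty$,
\begin{equation}\label{e:shift}
\Big\|\sum_iP_iSP_{i+l}\Big\|_p=\big\|(\|P_iSP_{i+l}\|_p)_i\big\|_{\ell^p}\le\Big\|\sum_iP_iSP_i\Big\|_p,
\end{equation}
because $\|P_iSP_j\|_p^2\le\|P_iSP_i\|_p\|P_jSP_j\|_p$.

\subsection{The example of Cairo and Zhang}
The next result is \cite[Theorem~1.3]{CZ25}, applied to a small $C^2$ perturbation of the circle. It is used only for sharpness.

\begin{theorem}[\cite{CZ25}]\label{t:CZ}
There is a compact $C^2$ curve $\Sigma\subset\R^2$ with nonzero curvature for which \eqref{e:MT} fails for every $\alpha<\frac13$.
\end{theorem}

In \cite{CZ25} the weight is integrated over unit tubes instead of lines. To pass to the form above, replace $w$ by $w'=w*1_{[0,1]^2}$. Since $\Sigma$ is compact, $|E_\Sigma f|^2\lesssim\sum_{m\in\Z^2}(1+|m|)^{-10}|E_\Sigma f|^2*1_{m+[0,1]^2}$. Translating a weight does not change the eigenvalues, so $\|T_w\|_\infty\lesssim\|T_{w'}\|_\infty$.

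\subsection{Phases and kernel estimates}
Let $\nu=2$ if $d=1$ and $\nu=d+3$ otherwise. A real function $h\in C^\nu(\R^d)$ is a \textit{phase} if, for some diagonal matrix $H$ with diagonal entries $\pm1$,
\[
|\nabla h(0)|\le1,\qquad\sup_\xi\|D^2h(\xi)-H\|_\infty\le\tfrac12,\qquad|\partial^\alpha h|\le1\quad(3\le|\alpha|\le\nu).
\]
It is \textit{centered} if $\nabla h(0)=0$. Every phase satisfies
\begin{equation}\label{e:bilip}
\tfrac12|\xi-\xi'|\le|\nabla h(\xi)-\nabla h(\xi')|\le\tfrac32|\xi-\xi'|,
\end{equation}
and hence $|\nabla h|\le6$ on $B(0,3)$. Put $\zeta(\xi)=(\xi,h(\xi))$. For a weight $w$ and a bounded, compactly supported function $\psi$, define $A_w\psi:L^2(\R^d)\to L^2(w)$ by
\[
(A_w\psi)g(z):=\int e^{iz\cdot\zeta(\xi)}\psi(\xi)g(\xi)\,d\xi.
\]
Its singular values do not change when $w$ is translated, and $\|A_w\psi\|_2^2=|w|\int|\psi|^2$. We fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. All estimates below are uniform in the phase.

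We call a phase \textit{$R$-smooth} if $|\partial^\alpha h|\le C_\alpha R^{(|\alpha|-2)/2}$ for all $|\alpha|\ge2$, with the constants $C_\alpha$ produced by the next lemma.

\begin{lemma}\label{l:smooth}
Let $h$ be a centered phase and $R\ge1$. There is an $R$-smooth phase $h_R$ such that, for every $\psi$ and every weight $w$ supported in $\{|t|\le R\}$, replacing $h$ by $h_R$ changes $\|A_w\psi\|_6$ by at most a factor of $e$.
\end{lemma}

\begin{proof}
Let $h_R$ be the convolution of $h$ with the $R^{-1/2}$-dilate of a fixed smooth even probability density supported in $B(0,\frac12)$. This is an $R$-smooth phase, and $|h-h_R|\le1/R$. Now use
\[
e^{\pm it(h-h_R)}=\sum_{k\ge0}\frac{(\pm i)^k}{k!}\Big(\frac tR\Big)^k\big(R(h-h_R)\big)^k.
\]
In each term the last two factors act as contractions on $L^2(w)$ and $L^2(\R^d)$, respectively.
\end{proof}

\begin{lemma}\label{l:kernel}
Let $h$ be a phase.
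\begin{enumerate}[(a)]
\item $\big|\int e^{iz\cdot\zeta}\chi^2\,d\xi\big|\lesssim(1+|z|)^{-d/2}$.
\item Let $h$ be $R$-smooth and $|t|\le R$. Let $\psi$ be supported in $B(0,3)$ with $|\partial^\alpha\psi|\lesssim_\alpha R^{|\alpha|/2}$. If $|x+t\nabla h|\ge\Lambda$ on the support of $\psi$, then $\big|\int e^{iz\cdot\zeta}\psi\,d\xi\big|\lesssim_N(R^{1/2}/\Lambda)^N$ for all $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=1$, part (a) is van der Corput's lemma, with the first derivative if $|x|\ge12|t|$ and with the second otherwise. Let $d\ge2$. If $|x|\ge12|t|$, integrate by parts. Otherwise, bound the square of the absolute value by
\[
\int\Big|\int e^{it(h(\xi+u)-h(\xi))}\chi^2(\xi+u)\chi^2(\xi)\,d\xi\Big|\,du.
\]
By \eqref{e:bilip} and $d+1$ integrations by parts, the inner integral is $O((1+|t||u|)^{-d-1})$, so the whole expression is $O(|t|^{-d})$.

For (b), substitute $\xi=R^{-1/2}\xi'$. The new exponent has gradient at least $\Lambda R^{-1/2}$. Its higher derivatives, and all derivatives of the amplitude, are bounded. Integrate by parts $N$ times.
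\end{proof}

\subsection{Parabolic rescaling}
In graph coordinates we use the \textit{model $r$-tubes}
\[
\{(x,t):|t-t_0|\le r,\ |x-x_0-(t-t_0)v|\le r^{1/2}\},\qquad r\ge1,\quad|v|\le12.
\]
Let $\kappa(w)$ be the supremum of $r^{-d/2}w(\cT)$ over all $r\ge1$ and all model $r$-tubes $\cT$. A cube $Q$ of side $\rho\ge1$ lies in a model tube with $r\sim\rho^2$, so
\begin{equation}\label{e:cube}
w(Q)\lesssim\kappa(w)\rho^d.
\end{equation}
For $R\ge1$, let $\bC(R)\ge1$ be the least constant such that
\begin{equation}\label{e:CR}
\|A_w1_{B(0,1)}\|_6^6\le\bC(R)\,\kappa(w)^2|w|
\end{equation}
for all centered phases and all weights carried by a cube of side $R$. The function $\bC$ is nondecreasing. From $\|\cdot\|_6\le\|\cdot\|_2$ and \eqref{e:cube} we get $\bC(R)\lesssim R^{2d}$.

\begin{lemma}\label{l:rescale}
Let $h$ be a phase and $R^{-1/2}\le s\le1$. Let $|\psi|\le1$ be supported in a subset of $B(0,3)$ of diameter $O(s)$. Let $w$ be carried by a slab $\{t_0\le t<t_0+R\}$, and suppose that $w(\cT)\le\kappa r^{d/2}$ for all model $r$-tubes with $r\ge s^{-2}$. Then
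\[
\|A_w\psi\|_6^6\lesssim\bC(s^2R)\,s^d\kappa^2|w|.
\]
\end{lemma}

\begin{proof}
We may take $t_0=0$. We first claim that for a centered phase, any $R\ge1$ and any weight on $\{0\le t<R\}$,
\begin{equation}\label{e:slab}
\|A_w1_{B(0,1/2)}\|_6^6\lesssim\bC(R)\,\kappa(w)^2|w|.
\end{equation}
Let $A=A_w\chi(2\,\cdot)$, formed with the phase $h_R$. By Lemma~\ref{l:smooth} it suffices to bound $\|AA^*\|_3^3$. Let $Q_i=(Ri,0)+[0,R)^n$ for $i\in\Z^d$, and write $AA^*=\sum_lG^{(l)}$ with $G^{(l)}=\sum_i1_{Q_i}AA^*1_{Q_{i+l}}$. By \eqref{e:shift}, Lemma~\ref{l:smooth} and \eqref{e:CR}, each $\|G^{(l)}\|_3^3$ is bounded by the right-hand side of \eqref{e:slab}. When $|l|$ exceeds a dimensional constant, Lemma~\ref{l:kernel}(b) bounds the kernel of $G^{(l)}$ by $C_N(|l|R^{1/2})^{-N}$. Estimating each block by its Hilbert--Schmidt norm and using \eqref{e:cube}, we get for large $N$
\[
\|G^{(l)}\|_3^3\lesssim(|l|R^{1/2})^{-3N}\sum_iw(Q_i)^3\lesssim|l|^{-3N}\kappa(w)^2|w|.
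\]
Summing the norms over $l$ proves \eqref{e:slab}.

For the lemma itself, it suffices to treat $\psi=1_{B(\xi_0,\sigma/2)}$ with $\sigma=s/2$ and $|\xi_0|\le3$. Substitute $\xi=\xi_0+\sigma\xi'$. Up to unitary factors, $A_w\psi$ becomes $A_{w'}1_{B(0,1/2)}$ for the centered phase
\[
\sigma^{-2}\big(h(\xi_0+\sigma\xi')-h(\xi_0)-\sigma\nabla h(\xi_0)\cdot\xi'\big),
\]
where $w'$ is $\sigma^d$ times the image of $w$ under $(x,t)\mapsto(\sigma(x+t\nabla h(\xi_0)),\sigma^2t)$. The preimage of a model $r$-tube with slope $v$ is a model $\sigma^{-2}r$-tube with slope $\sigma v-\nabla h(\xi_0)$, and this slope has norm at most $12$. Thus $\kappa(w')\le\kappa$ and $|w'|=\sigma^d|w|$. Apply \eqref{e:slab} at the scale $s^2R$.
\end{proof}

\subsection{Regular weights}
Let $R=K^J$, with integers $K\ge2$ and $J\ge1$, and let $w$ be carried by $[0,R)^n$. For $0\le j\le J$, let $\cQ_j$ be the family of those cubes $K^j(m+[0,1)^n)$, $m\in\Z^n$, that have positive mass. We call $w$ \textit{regular} if, for each $j$, any two distinct cubes of $\cQ_j$ are at distance at least $K^j$ and have masses within a factor $2$ of each other. The following is a standard pigeonholing; compare \cite{KS19}.

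\begin{lemma}\label{l:regular}
The weight $w$ is a sum of $O_J((\log R)^J)$ regular weights and a weight of mass at most $R^{-n}|w|$.
\end{lemma}

\begin{proof}
Start with the single piece $w$. For $j=0,\dots,J-1$ in turn, do the following to each piece. Discard the cubes of side $K^j$ on which it has mass at most $R^{-2n}|w|$. Sort the others by the residue of $m$ modulo $2\Z^n$ and by the dyadic size of their mass. This splits the piece into $O(\log R)$ new ones. Later steps keep or remove whole cubes of side $K^j$, so they preserve what was achieved at step $j$. Each unit cube is discarded at most once, so there are at most $R^n$ nontrivial discards.
\end{proof}

\subsection{An interpolation lemma}
The next lemma replaces a block diagonal matrix by a diagonal one, provided that each pair of blocks interacts through few entries. The entrywise product of matrices is denoted by $\circ$.

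\begin{lemma}\label{l:interp}
Let $I=\cQ\times\cC$ be a finite set and let $M=\bigoplus_{Q\in\cQ}M_Q\ge0$ act on $\ell^2(I)$. Let $\Delta$ be a diagonal matrix with positive entries $\Delta_i\ge(M^{3/2})_{ii}$. Let $b$ be an $I\times I$ matrix that has at most $D$ nonzero entries in each block $(Q,Q')$ and satisfies $\|b\circ Z\|_\infty\le B\|Z\|_\infty$ for all $Z$. Then for every matrix $Y$,
\[
\|M^{1/2}(b\circ Y)M^{1/2}\|_3\le BD^{1/3}\|\Delta^{1/3}Y\Delta^{1/3}\|_3.
\]
\end{lemma}

\begin{proof}
For $0\le\Re u\le1$ put
\[
\Psi_u(Z):=M^{3u/4}\Delta^{-u/2}(b\circ Z)\Delta^{-u/2}M^{3u/4},
\]
where all powers of $M$ vanish on $\ker M$. If $\Re u=0$, then $\|\Psi_u(Z)\|_\infty\le B\|Z\|_\infty$. If $\Re u=1$, then each block of $\Psi_u(Z)$ is a sum of at most $D$ matrices of rank at most one. The one coming from the entry $(i,i')$ has Hilbert--Schmidt norm
\[
|b_{ii'}Z_{ii'}|\Big(\frac{(M^{3/2})_{ii}}{\Delta_i}\cdot\frac{(M^{3/2})_{i'i'}}{\Delta_{i'}}\Big)^{1/2}\le B|Z_{ii'}|.
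\]
Hence $\|\Psi_u(Z)\|_2\le BD^{1/2}\|Z\|_2$. By complex interpolation, $\|\Psi_{2/3}(Z)\|_3\le BD^{1/3}\|Z\|_3$. Take $Z=\Delta^{1/3}Y\Delta^{1/3}$.
\end{proof}

\section{A stopping time for the Gram operator}\label{s:stopping}

Fix an integer $j_0\ge2$ and an even integer $J>2j_0$. Let $K$ be a sufficiently large integer, and put
\[
R=K^J,\qquad L=K^{j_0}.
\]
Implicit constants in this section may depend on $J$, but not on $K$. In particular, a quantity that is $O_N(K^{-N})$ for every $N$ is also $O_N(R^{-N})$ for every $N$. Let $h$ be an $R$-smooth phase, and let $w$ be a regular weight on $[0,R)^n$ with $\kappa(w)\le1$. Put
\[
A:=A_w\chi,\qquad G:=AA^*,\qquad G_j:=\sum_{Q\in\cQ_j}1_QG1_Q,
\]
so that $G_J=G$. We call an operator \textit{negligible} if its $\Sch^3$ norm is $O(|w|^{1/3})$. Since $|w|\lesssim R^d$, any operator of $\Sch^3$ norm $O(R^{-n}|w|)$ is negligible.

We estimate $\|A^*A\|_3$ by means of three propositions.

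\begin{proposition}\label{p:stop}
For $j_0<j\le J$ there are orthogonal projections $P_j$ on $L^2(w)$, commuting with $1_Q$ for all $Q\in\cQ_j$, with the following property. Put $S_j=A^*P_jA$, and $S_Q=A^*P_j1_QA$ for $Q\in\cQ_j$. Then
\[
A^*A=S_*+\sum_{j_0<j\le J}S_j,\qquad\|S_*\|_3^3\lesssim L^{2d}|w|,
\]
and for $Q\in\cQ_j$ and $\rho=K^j$ we have
\begin{equation}\label{e:SQ}
\|S_Q\|_\infty\lesssim K^nL^d,\qquad\|S_Q\|_2^2\lesssim K^d\rho^{-d}w(Q)^2.
\end{equation}
\end{proposition}

\begin{proposition}[Large scales]\label{p:large}
If $J/2\le j\le J$, then
\[
\|S_j\|_3^3\lesssim\big(\bC(R/K)+K^{5n}L^d\big)|w|.
\]
\end{proposition}

\begin{proposition}[Small scales]\label{p:small}
If $j_0<j<J/2$, then
\[
\|S_j\|_3^3\lesssim\big(\bC(R/K)+K^{-3}\bC(R)+K^{5d}\bC(R/L^2)\big)|w|.
\]
\end{proposition}

In the proofs we use a fixed real function $\varphi\in C_c^\infty((-1,1)^d)$ with $\sum_{m\in\Z^d}\varphi(\cdot-m)^2=1$.

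\begin{proof}[Proof of Proposition~\ref{p:stop}]
By \eqref{e:cube}, each block of $G_{j_0}$ has trace $O(L^d)$. Hence $G_{j_0}\le\gamma$ for some $\gamma\sim L^d$. Put $\gamma_j=2^{j-j_0}\gamma$. Let $q_{j_0}$ be the identity, and define recursively
\[
P_j:=1_{(\gamma_j,\infty)}(q_{j-1}G_jq_{j-1}),\qquad q_j:=q_{j-1}-P_j.
\]
By induction, $P_j\le q_{j-1}$ and $q_j$ are projections that commute with $1_Q$ for $Q\in\cQ_j$, and
\[
q_jG_jq_j\le\gamma_jq_j,\qquad P_jG_jP_j\ge\gamma_jP_j.
\]
The operator $S_*:=A^*q_JA$ is positive, has norm at most $\gamma_J\lesssim L^d$, and has trace $O(|w|)$. This gives the claim about $S_*$.

Since $P_j\le q_{j-1}$, we have
\begin{equation}\label{e:half}
P_jG_{j-1}P_j\le\gamma_{j-1}P_j\le\tfrac12P_jG_jP_j.
\end{equation}
The nonzero eigenvalues of $S_Q$ are those of the block $1_QP_jG_jP_j1_Q$. By \eqref{e:pinch}, $G_j\le K^nG_{j-1}$, so the first inequality in \eqref{e:half} gives the first bound in \eqref{e:SQ}. From \eqref{e:half} we also get
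\[
0\le P_jG_jP_j\le2P_j(G_j-G_{j-1})P_j,
\]
and therefore $\|S_Q\|_2\le2\|1_Q(G_j-G_{j-1})1_Q\|_2$. The kernel of $G_j-G_{j-1}$ vanishes at $(z,z')$ unless $z$ and $z'$ lie in different cubes of $\cQ_{j-1}$. In that case $|z-z'|\ge\rho/K$ by regularity, and the kernel is $O((K/\rho)^{d/2})$ by Lemma~\ref{l:kernel}(a). Integrating its square over $Q\times Q$ proves the second bound in \eqref{e:SQ}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:large}]
Here $\rho=K^j\ge R^{1/2}$. For $\theta\in R^{-1/2}\Z^d$ and $y\in\pi R^{1/2}\Z^d$, define the wave packet
\[
\phi_{\theta,y}(\xi):=2^{-d/2}R^{d/4}\varphi(R^{1/2}(\xi-\theta))e^{-iy\cdot\xi}.
\]
By Parseval's identity, $\Phi g=(\langle g,\phi_{\theta,y}\rangle)_{\theta,y}$ is an isometry from $L^2(\R^d)$ into $\ell^2$. We say that the packet $(\theta,y)$ \textit{meets} $Q\in\cQ_j$ if
\[
|\theta|\le3\quad\text{and}\quad|x_Q-y+t_Q\nabla h(\theta)|\le K\rho.
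\]
Let $\Pi_Q$ be the coordinate projection onto the packets that meet $Q$.

If $|\theta|>3$, then $A\phi_{\theta,y}=0$. If $|\theta|\le3$ and the packet does not meet $Q$, then Lemma~\ref{l:kernel}(b) gives
\[
|A\phi_{\theta,y}(z)|\lesssim_NR^{d/4}\big(R^{-1/2}|x_Q-y+t_Q\nabla h(\theta)|\big)^{-N},\qquad z\in Q,
\]
and the quantity in parentheses is at least $K$. Summing the squares, we find that $\|1_QA\Phi^*(1-\Pi_Q)\|_2^2\lesssim R^{-2n}w(Q)$. Since also $\|1_QA\|_2^2\lesssim w(Q)$, the operator
\[
S:=\sum_{Q\in\cQ_j}\Pi_Q\Phi S_Q\Phi^*\Pi_Q\ge0
\]
differs from $\Phi S_j\Phi^*$ by $O(R^{-n}|w|)$ in trace norm. This is negligible, so it suffices to estimate $\|S\|_3$.

Let $m=\min_{Q\in\cQ_j}w(Q)$, so that $m\le w(Q)\le2m$ for $Q\in\cQ_j$. The cubes met by one packet all lie in one model $r$-tube with $r=(2K\rho)^2\ge R$. Hence there are at most $(2K\rho)^d/m$ of them. By \eqref{e:SQ},
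\begin{equation}\label{e:Sop}
\|S\|_\infty\le\max_Q\|S_Q\|_\infty\Big\|\sum_Q\Pi_Q\Big\|_\infty\lesssim K^{n+d}L^d\,\frac{\rho^d}m.
\end{equation}

Partition $\R^d$ into a grid of cubes $\sigma$ of side $1/K$, and let $\Pi_\sigma$ be the projection onto the packets with $\theta\in\sigma$. Write $S=S^\nar+S^\br$, where $S^\nar$ is the sum of $\Pi_\sigma S\Pi_{\sigma'}$ over the pairs of cubes whose closures intersect. By \eqref{e:shift},
\begin{equation}\label{e:narrow}
\|S^\nar\|_p\le3^d\Big\|\sum_\sigma\Pi_\sigma S\Pi_\sigma\Big\|_p,\qquad1\le p\le\infty.
\end{equation}
We have $S_j\le A^*A$, and the packets with $\theta\in\sigma$ are supported in the tripled cube $3\sigma$. Only $O(K^d)$ of the cubes $3\sigma$ meet the support of $\chi$. Thus Lemma~\ref{l:rescale} with $s=1/K$ gives
\[
\|S^\nar\|_3^3\lesssim|w|+\sum_\sigma\|A1_{3\sigma}\|_6^6\lesssim\bC(R/K^2)|w|\le\bC(R/K)|w|.
\]

A nonzero entry of $S^\br$ belongs to two packets with $|\theta-\theta'|\ge1/K$. If both packets meet both $Q$ and $Q'$, then
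\[
|t_Q-t_{Q'}|\,|\nabla h(\theta)-\nabla h(\theta')|\le4K\rho.
\]
By \eqref{e:bilip}, this forces $|t_Q-t_{Q'}|\le8K^2\rho$, and hence $|z_Q-z_{Q'}|\lesssim K^2\rho$. So only $O(K^{2n})$ cubes contribute to each entry of $S^\br$. By the Cauchy--Schwarz inequality and \eqref{e:SQ},
\begin{equation}\label{e:SHS}
\|S^\br\|_2^2\lesssim K^{2n}\sum_Q\|S_Q\|_2^2\lesssim K^{2n+d}\,\frac m{\rho^d}\,|w|.
\end{equation}
By \eqref{e:narrow}, $\|S^\br\|_\infty\lesssim\|S\|_\infty$. Multiplying \eqref{e:Sop} and \eqref{e:SHS}, we conclude that
\[
\|S^\br\|_3^3\le\|S^\br\|_\infty\|S^\br\|_2^2\lesssim K^{5n}L^d|w|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:small}]
Put $P=P_j$, $\rho=K^j$ and $s=1/(K\rho)$. Then $R^{-1/2}\le s\le1/L$. For an operator $F$ on $L^2(w)$, write $F^\far=F-\sum_{Q\in\cQ_{J-1}}1_QF1_Q$. We have $\|S_j\|_3=\|PGP\|_3$ and $G=G_{J-1}+G^\far$. Applying Lemma~\ref{l:rescale}, with cap size $1$, on each cube of $\cQ_{J-1}$, we obtain
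\begin{equation}\label{e:near}
\|S_j\|_3^3\lesssim\bC(R/K)|w|+\|PG^\far P\|_3^3.
\end{equation}
In the rest of the proof, $Q$ and $Q'$ denote cubes of $\cQ_j$.

\medskip
\noindent\textit{Step 1. Separating the two scales.}
Partition $\R^d$ into cubes $\tau$ of side $s$ with centers $\xi_\tau\in s\Z^d$, and put $\psi_\tau(\xi)=\varphi((\xi-\xi_\tau)/s)^2$. These functions sum to $1$. Let $\cC$ be the set of the $O(s^{-d})$ cubes $\tau$ that meet $B(0,2)$. For $\tau\in\cC$ define
\[
Vg(Q,\tau):=\int e^{iz_Q\cdot\zeta}\psi_\tau g\,d\xi,\qquad u_{Q,\tau}(z):=\frac{1_Q(z)}{s^d}\int_\tau e^{i(z-z_Q)\cdot\zeta(\xi')}\chi(\xi')\,d\xi',
\]
and let $\widetilde Ag:=\sum_{Q,\tau}Vg(Q,\tau)\,u_{Q,\tau}$. For $z\in Q$, the kernel of $\widetilde A$ is
\[
e^{iz\cdot\zeta(\xi)}\sum_\tau\frac{\psi_\tau(\xi)}{s^d}\int_\tau e^{i(z-z_Q)\cdot(\zeta(\xi')-\zeta(\xi))}\chi(\xi')\,d\xi'.
\]
Put $y(z)=(z-z_Q)/\rho$ for $z\in Q$. Expanding the inner exponential, we get
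\[
\widetilde A=\sum_\alpha\frac{i^{|\alpha|}}{\alpha!}\,y^\alpha A_wc_\alpha,\qquad c_\alpha(\xi)=\sum_\tau\frac{\psi_\tau(\xi)}{s^d}\int_\tau\big(\rho(\zeta(\xi')-\zeta(\xi))\big)^\alpha\chi(\xi')\,d\xi'.
\]
Here $|y^\alpha|\le1$, $|c_0-\chi|\lesssim s\le1/K$, and $|c_\alpha|\le(C/K)^{|\alpha|}$. All $c_\alpha$ are supported in $B(0,3)$. Lemma~\ref{l:rescale} with cap size $1$ therefore gives
\[
\|A\|_6+K\|A-\widetilde A\|_6\lesssim(\bC(R)|w|)^{1/6}.
\]
For $\widetilde G=\widetilde A\widetilde A^*$, H\"older's inequality then yields
\begin{equation}\label{e:approx}
\|G^\far-\widetilde G^\far\|_3^3\le8\|G-\widetilde G\|_3^3\lesssim K^{-3}\bC(R)|w|.
\end{equation}

\medskip
\noindent\textit{Step 2. The local matrices.}
Let $I=\cQ_j\times\cC$, and let $U:\ell^2(I)\to L^2(w)$ send the basis vector indexed by $(Q,\tau)$ to $Pu_{Q,\tau}$. Then $P\widetilde A=UV$. Since $P$ commutes with $1_Q$, the function $Pu_{Q,\tau}$ is carried by $Q$. Hence $M:=U^*U=\bigoplus_QM_Q$ is block diagonal. As $|u_{Q,\tau}|\le1_Q$,
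\[
(M_Q)_{\tau\tau}\le w(Q).
\]
For fixed $Q$, the functions $e_\tau=s^{-d/2}e^{-iz_Q\cdot\zeta}1_\tau$ are orthonormal, and $u_{Q,\tau}=s^{-d/2}1_QAe_\tau$. Thus $(M_Q)_{\tau\tau'}=s^{-d}\langle S_Qe_{\tau'},e_\tau\rangle$, and \eqref{e:SQ} gives
\[
\sum_\tau(M_Q^2)_{\tau\tau}=\|M_Q\|_2^2\le s^{-2d}\|S_Q\|_2^2\lesssim K^{2d}s^{-d}w(Q)^2.
\]
Let $a(Q,\tau)$ be the least number in $\{1,2,4,\dots\}$ with $(M_Q^2)_{\tau\tau}\le a(Q,\tau)^3w(Q)^2$. Then
\begin{equation}\label{e:average}
s^d\sum_{\tau\in\cC}a(Q,\tau)^3\lesssim K^{2d}\qquad\text{for every }Q.
\end{equation}
In particular, $a$ takes $O(\log R)$ values. For $i=(Q,\tau)$, the Cauchy--Schwarz inequality gives
\[
(M^{3/2})_{ii}\le\big(M_{ii}\,(M^2)_{ii}\big)^{1/2}\le\big(a(Q,\tau)w(Q)\big)^{3/2}=:\Delta_i.
\]

\medskip
\noindent\textit{Step 3. Distant cubes interact through few caps.}
For $i=(Q,\tau)$ and $i'=(Q',\tau')$, let $b^0_{ii'}=1$ if $Q$ and $Q'$ lie in different cubes of $\cQ_{J-1}$, and $b^0_{ii'}=0$ otherwise. Then
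\[
P\widetilde G^\far P=U(b^0\circ VV^*)U^*,\qquad(VV^*)_{ii'}=\int e^{i(z_Q-z_{Q'})\cdot\zeta}\psi_\tau\psi_{\tau'}\,d\xi.
\]
Fix $\eta\in C_c^\infty(\R^{2d})$ with $\eta=1$ on $[-1,1]^{2d}$, and put
\[
v_i:=\Big(\frac{\xi_\tau}s,\ \frac{x_Q+t_Q\nabla h(\xi_\tau)}{KsR}\Big),\qquad b_{ii'}:=b^0_{ii'}\,\eta(v_i-v_{i'}).
\]
Suppose that $\eta(v_i-v_{i'})\ne1$ and $\psi_\tau\psi_{\tau'}\not\equiv0$. Then the first component of $v_i-v_{i'}$ lies in $[-1,1]^d$, so the second does not. On the support of $\psi_\tau\psi_{\tau'}$ we therefore have
\[
|x_Q-x_{Q'}+(t_Q-t_{Q'})\nabla h(\xi)|\ge KsR-CsR\ge\tfrac12KR^{1/2},
\]
and $(VV^*)_{ii'}=O_N(R^{-N})$ by Lemma~\ref{l:kernel}(b). Since $\#I\lesssim R^{2n}$ and $\|U\|_\infty^2\le\tr M\lesssim s^{-d}|w|$, replacing $b^0$ by $b$ causes a negligible error.

We check the hypotheses of Lemma~\ref{l:interp}. The map $Z\mapsto b^0\circ Z$ subtracts from $Z$ a block diagonal part, so it has norm at most $2$ on $\Sch^\infty$. By Fourier inversion, entrywise multiplication by $\eta(v_i-v_{i'})$ is an integral, against $\widehat\eta$, of conjugations by diagonal unitary matrices. Hence we may take $B\lesssim1$.

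Next, suppose that $b_{ii'}\ne0$. Then $|\xi_\tau-\xi_{\tau'}|\lesssim s$ and
\begin{equation}\label{e:aligned}
|x_Q-x_{Q'}+(t_Q-t_{Q'})\nabla h(\xi_\tau)|\lesssim KsR=R/\rho\le R/K^2.
\end{equation}
By regularity $|z_Q-z_{Q'}|\ge R/K$, so \eqref{e:aligned} forces $|t_Q-t_{Q'}|\gtrsim R/K$. Given $Q$ and $Q'$, it now follows from \eqref{e:aligned} and \eqref{e:bilip} that $\xi_\tau$ lies in a ball of radius $O(K^2s)$. Hence we may take $D\lesssim K^{2d}$.

By polar decomposition, $\|UZU^*\|_3=\|M^{1/2}ZM^{1/2}\|_3$ for every $Z$. Lemma~\ref{l:interp} with $Y=VV^*$ gives
\begin{equation}\label{e:far}
\|P\widetilde G^\far P\|_3^3\lesssim|w|+K^{2d}\|\Delta^{1/3}VV^*\Delta^{1/3}\|_3^3=|w|+K^{2d}\|V^*\Delta^{2/3}V\|_3^3.
\end{equation}

\medskip
\noindent\textit{Step 4. Rescaling each cap.}
By the definitions of $V$ and $\Delta$,
\[
V^*\Delta^{2/3}V=\sum_{\tau\in\cC}(A_{w_\tau}\psi_\tau)^*(A_{w_\tau}\psi_\tau),\qquad w_\tau:=\sum_Qa(Q,\tau)w(Q)\,\delta_{z_Q}.
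\]
The functions $\psi_\tau$ fall into $2^d$ families with disjoint supports, so
\[
\|V^*\Delta^{2/3}V\|_3^3\lesssim\sum_\tau\|A_{w_\tau}\psi_\tau\|_6^6.
\]
Split $w_\tau$ into $O(\log R)$ weights according to the value of $a(Q,\tau)$. Let $\cT$ be a model $r$-tube with $r\ge s^{-2}\ge\rho^2$. The cubes $Q$ with $z_Q\in\cT$ lie in a model $Cr$-tube, so their total $w$-mass is $O(r^{d/2})$. Thus the part of $w_\tau$ where $a=2^k$ satisfies the hypothesis of Lemma~\ref{l:rescale} with $\kappa\lesssim2^k$. That lemma and the triangle inequality in $\Sch^3$ give
\[
\|A_{w_\tau}\psi_\tau\|_6^6\lesssim(\log R)^2\,\bC(s^2R)\,s^d\sum_Qa(Q,\tau)^3w(Q).
\]
We sum over $\tau$ using \eqref{e:average}. Since $(\log R)^2\lesssim K^d$ and $s\le1/L$,
\[
\|V^*\Delta^{2/3}V\|_3^3\lesssim K^{3d}\bC(R/L^2)|w|.
\]
Together with \eqref{e:near}, \eqref{e:approx} and \eqref{e:far}, this proves the proposition.
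\end{proof}

\section{Proof of Theorem~\ref{t:tubes}}\label{s:tubes}

\subsection{Initial reductions}
It is enough to prove that
\begin{equation}\label{e:sup}
\|T_w\|_3^3\lesssim_\eps R^\eps\|\cM w\|_{L^\infty}^2|w|.
\end{equation}
Indeed, since $\|T_w\|_1=\mu(\Sigma)|w|$, H\"older's inequality then gives $\|T_w\|_p^p\lesssim_\eps R^\eps\|\cM w\|_{L^\infty}^{p-1}|w|$ for $1\le p\le3$. The function $\cM w$ is lower semicontinuous, and $R^{-d}|w|\lesssim\cM w\le|w|$ on $B_R$. So $w$ is the sum of its restrictions $w_k$ to $O(\log R)$ of the sets $\{2^k\le\cM w<2^{k+1}\}$. A tube of positive $w_k$-mass contains a point of the $k$-th set, so $\cM w_k\le2^{k+1}$ everywhere. Applying the last estimate to each $w_k$ and summing, we obtain \eqref{e:tubes}.

Next, \eqref{e:sup} follows from
\begin{equation}\label{e:goal}
\bC(R)\lesssim_\eps R^\eps.
\end{equation}
To see this, fix a point of $\Sigma$. After a rigid motion and a linear change of the first $d$ variables, $\Sigma$ is contained near this point in the graph of a function $h_0\in C^\nu$ with $h_0(0)=0$, $\nabla h_0(0)=0$ and $D^2h_0(0)=H$, where $H$ is diagonal with diagonal entries $\pm1$. As $\delta\to0$, the functions $\delta^{-2}h_0(\delta\xi)$ converge to $\frac12H\xi\cdot\xi$ in $C^\nu(B(0,2))$. Hence, for a small fixed $\delta$,
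\[
h(\xi)=\chi(\xi)\,\delta^{-2}h_0(\delta\xi)+(1-\chi(\xi))\,\tfrac12H\xi\cdot\xi
\]
is a centered phase. Up to bounded factors, the extension operator from the patch $\{|\xi|<\delta\}$ to $L^2(w)$ equals $A_{w'}1_{B(0,1)}$, where $w'$ is the image of $w$ under a fixed invertible linear map. The preimage of a model $r$-tube under this map lies in an $O_\delta(r)$-tube whose direction is within $O(\delta)$ of the normal at the chosen point. For small $\delta$ this direction belongs to $\Theta$, and then $\kappa(w')\lesssim\|\cM w\|_{L^\infty}$. Finitely many such patches cover $\Sigma$, so \eqref{e:goal} and the triangle inequality in $\Sch^6$ give \eqref{e:sup}.

\subsection{Induction on scales}
\begin{proof}[Proof of \eqref{e:goal}]
Let $j_0$, $J$, $K$, $R$ and $L$ be as in Section~\ref{s:stopping}. Let $h$ be a centered phase, and let $w$ be a weight on $[0,R)^n$ with $\kappa(w)=1$. By Lemma~\ref{l:smooth} we may replace $h$ by $h_R$. We may also replace $1_{B(0,1)}$ by the larger function $\chi$. The operator $A^*A$ is additive in $w$, so we may decompose $w$ by Lemma~\ref{l:regular}. The remainder contributes an operator of trace $O(R^{-n}|w|)$, which is negligible. To each regular piece we apply Propositions~\ref{p:stop}, \ref{p:large} and~\ref{p:small}. The result is
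\begin{equation}\label{e:recursion}
\bC(R)\lesssim_J(\log R)^{3J}\Big(\bC(R/K)+K^{-3}\bC(R)+K^{5d}\bC(R/L^2)+K^{5n}L^{2d}\Big).
\end{equation}

Let $\alpha=\limsup_{R\to\infty}\log\bC(R)/\log R$, so that $0\le\alpha\le2d$. Since $\bC$ is nondecreasing, the upper limit along $R=K^J$, $K\to\infty$, is the same. Thus \eqref{e:recursion} implies
\[
\alpha\le\max\Big\{\alpha-\frac\alpha J,\ \ \alpha-\frac3J,\ \ \alpha-\frac{2j_0\alpha-5d}J,\ \ \frac{5n+2dj_0}J\Big\}.
\]
Suppose that $\alpha>0$. Choose $j_0$ with $2j_0\alpha>5d$, and then choose $J$ so large that the last entry is less than $\alpha$. All four entries are now less than $\alpha$, which is a contradiction. Hence $\alpha=0$. This proves \eqref{e:goal}, and with it part (a).
\end{proof}

\subsection{Necessity of $p\le3$}
We use a Talbot-type lattice example, as in Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV07}, extended trivially in $d-1$ of the variables.

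\begin{proof}[Proof of part (b)]
We may replace $d\mu$ by the comparable measure $d\xi$. Let $N$ be a large integer and $R=N^3$. Write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$, the primed variables being absent if $d=1$. Let $w$ be the sum of the $(d-1)$-dimensional Lebesgue measures on the sets
\[
\{x_1=aN,\ t=bN^2,\ |x'|\le R\},\qquad a,b\in\Z,\quad0\le a<N^2,\quad0\le b<N.
\]
Then $w$ is supported in $B_{2R}$ and $|w|\sim R^d$.

An $r$-tube with direction in $\Theta$ meets $O(\min\{1+r/N^2,N\})$ of the planes $t=bN^2$ above, each in a set of diameter $O(r^{1/2})$. Its mass is therefore at most a constant times
\[
\min\{1+r/N^2,N\}\,(1+r^{1/2}/N)\,r^{(d-1)/2}\lesssim r^{d/2},
\]
as one sees by treating $r\le N^2$ and $r>N^2$ separately. Thus $\cM w\lesssim1$.

Let $g$ be the $L^2$-normalized characteristic function of $\bigcup_{0\le k<N}[\frac kN,\frac kN+\frac1{100R}]$. For $\xi_1$ in this set and $(x,t)$ in the support of $w$, the number $x_1\xi_1+t\xi_1^2$ is within $\frac3{100}$ of an integer. Hence
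\[
\Big|\int e^{2\pi i(x_1\xi_1+t\xi_1^2)}g(\xi_1)\,d\xi_1\Big|^2\gtrsim\frac NR.
\]
Fix $\phi\in C_c^\infty(\R^{d-1})$ of $L^2$ norm $1$, supported in $B(0,\frac1{10})$, and put
\[
f_m(\xi)=g(\xi_1)\phi(\xi')e^{-2\pi im\cdot\xi'},\qquad m\in\Z^{d-1},\quad|m|\le R/2.
\]
The function $E_\Sigma f_m$ is the product of the last integral and a function of $(x',t)$. By Plancherel's theorem and nonstationary phase, for $0\le t\le R$ the second factor has $L^2$ norm $\sim1$ on $\{|x'|\le R\}$. There are $R$ pairs $(a,b)$, so $\langle T_wf_m,f_m\rangle\gtrsim N$. The $f_m$ are unit vectors, and $\sum_m|\langle f,f_m\rangle|^2\lesssim\|f\|_{L^2}^2$ for all $f$. By Jensen's inequality,
\[
\tr T_w^p\gtrsim\sum_m\langle T_w^pf_m,f_m\rangle\ge\sum_m\langle T_wf_m,f_m\rangle^p\gtrsim R^{d-1+p/3}.
\]
The right-hand side of \eqref{e:tubes} is $O(R^{d+\eps})$. Letting $N\to\infty$ and then $\eps\to0$, we get $p\le3$.
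\end{proof}

\section{Proofs of Theorem~\ref{t:lines} and Corollary~\ref{c:main}}\label{s:lines}

We will use repeatedly that $|w|\lesssim R^d\|\cM w\|_{L^\infty}$ for weights supported in $B_R$, and that $\|\cM w\|_{L^\infty}\lesssim\|Xw\|_{L^\infty}$ when $w$ is a function.

\subsection{Upper bounds in Theorem~\ref{t:lines}}
For $1\le p\le3$, the estimate \eqref{e:moments} follows from \eqref{e:tubes}. For any $p$, it implies $\alpha_\Sigma(p)\le d/p$. Since $\ell^p$ norms decrease in $p$, we also get $\alpha_\Sigma(p)\le\frac13$ when $n=2$ and $p\ge3$. \qed

\subsection{Necessity of the conditions in Theorem~\ref{t:lines}}
Take $w=1_{B_R}$, so that $\|Xw\|_{L^\infty}=2R$. Write a patch of $\Sigma$ as a graph, and choose $\sim R^{d/2}$ disjoint cubes $\theta$ of side $cR^{-1/2}$ in its parameter domain, with $c>0$ small. Consider the functions $1_\theta(\xi)e^{-2\pi iy\cdot\xi}$, where $y\in c^{-1}R^{1/2}\Z^d$ and $|y|\le R/2$. After division by the square root of the Jacobian and normalization, they form an orthonormal system of $\sim R^d$ functions in $L^2(\Sigma)$. Each is a Knapp example: its extension has size $\gtrsim R^{-d/4}$ on a subset of $B_R$ of measure $\sim R^{1+d/2}$. So each satisfies $\int|E_\Sigma f|^2w\gtrsim R$, and $\alpha_\Sigma(p)\ge d/p$ for every $\Sigma$ and $p$.

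For the curve of Theorem~\ref{t:CZ}, a single function already gives $\alpha_\Sigma(p)\ge\frac13$ for all $p$. If \eqref{e:moments} held for this curve with some $p>3$, we would have $\alpha_\Sigma(p)\le\frac1p<\frac13$, which is impossible. \qed

\subsection{Proof of Corollary~\ref{c:main}}
Part (a) follows from $k\lambda_k^3\le\tr T_w^3$ and \eqref{e:sup}. The subspace is the orthogonal complement of the eigenvectors with $\lambda_k>B\|Xw\|_{L^\infty}$.

For (b), normalize $\sum_k\nu_k^q=1$, and put $F=\sum_k\nu_k|E_\Sigma f_k|^2$. By Bessel's inequality, $F\le\mu(\Sigma)$. The set $\{F\le R^{-d}\}$ contributes at most $R^{-d}|w|\lesssim\|\cM w\|_{L^\infty}$ to the integral. Its complement is covered by $O(\log R)$ sets $\Omega=\{\beta<F\le2\beta\}$. Let $p=q/(q-1)\le3$. By H\"older's inequality and Theorem~\ref{t:tubes},
\[
\beta\,w(\Omega)\le\sum_k\nu_k\langle T_{1_\Omega w}f_k,f_k\rangle\le\|T_{1_\Omega w}\|_p\lesssim_\eps R^\eps\|\cM w\|_{L^\infty}^{1/q}\,w(\Omega)^{1/p}.
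\]
Thus $\beta^qw(\Omega)\lesssim_{q,\eps}R^{q\eps}\|\cM w\|_{L^\infty}$. Summing over the sets $\Omega$ and renaming $\eps$ gives (b).

For (c), let $Z$ be a maximal $\frac14$-separated subset of the level set, so that $\#Z\lesssim R^n$. Let $w$ be counting measure on a nonempty set $Z'\subset Z$, and let $H$ be the largest number of points of $Z'$ within distance $\frac14$ of one line. An $r$-tube is covered by the $\frac14$-neighborhoods of $O(r^{d/2})$ lines, so $\cM w\lesssim H$. Part (b) with $q=\frac32$ gives
\[
\#Z'\le BH,\qquad B:=C_\eps R^\eps m\beta^{-3/2}.
\]
In particular $B\ge1$, and some line accounts for at least a fraction $1/B$ of $Z'$. Starting from $Z$, choose such a line, remove the points within distance $\frac14$ of it, and repeat. After $O(B\log R)$ steps no points remain. The $\frac12$-neighborhoods of the chosen lines cover the level set. \qed

\end{document}
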